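\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{GY}{The Gy\H ory/Yu Theorem}
\newtheorem*{Sil}{Silverman's Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Nm}{\mathrm N}
\newcommand{\disc}{\operatorname{disc}}

\title{Doubly primitive factors of dynamical sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_0,x_1,\dots$ be an infinite orbit of a rational function of degree $d\ge2$ over a number field. A conjecture of Ingram and Silverman predicts that, apart from known exceptions, $x_{n+\Delta}-x_n$ has a doubly primitive prime factor. Faber and Granville proved this over $\Q$ for bounded $\Delta$. We prove it for $\Delta\le(1-\epsilon)\log n/\log d$, and for prime $\Delta$ when $n\le(1-\epsilon)\log\Delta/\log d$. If prime powers are allowed, we prove it for all but $O(\log^*N)$ of the pairs with $n+\Delta\le N$, using no prime more than $2d-1$ times. For integer orbits of integer polynomials there are only finitely many exceptions. For the integer orbit of $0$ under $t^d+c$, among others, we prove the original conjecture for all but finitely many pairs with $\Delta$ prime. We deduce that there are $\gg N^2$ primes modulo which a given orbit has at most $N$ points. All the results are unconditional.
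\end{abstract}

\maketitle

\section{Introduction}

By Bang's theorem, every positive integer other than $1$ and $6$ is the order of $2$ modulo some prime. The order $6$ does occur modulo the prime power $9$. A nonlinear sequence usually has a tail as well as a cycle. For example, the orbit $0,1,2,5,26,677,\dots$ of $0$ under $t^2+1$ reduces to
$$0,1,2,5,5,\dots\pmod 7,\qquad 0,1,2,5,26,40,33,12,47,5,\dots\pmod{49}.$$
Both tails have length $3$, and the cycles have lengths $1$ and $6$. We study which pairs of lengths occur.

Throughout, $K$ is a number field, $\phi(t)\in K(t)$ has degree $d\ge2$, and $x_0\in\PP^1(K)$. We put $x_{n+1}=\phi(x_n)$ and assume that the $x_n$ are distinct. If $\p$ is a prime of good reduction, the sequence has \emph{portrait} $(n,\Delta)$ modulo $\p^k$ when $x_n$ is its first term that is periodic modulo $\p^k$, and the exact period is $\Delta$.

Following Faber and Granville \cite{FG}, who treat $k=1$, we call $\p^k$ a \emph{doubly primitive factor} of $x_{n+\Delta}-x_n$ if it divides the numerator of this difference, but not that of any $x_{n'+\Delta'}-x_{n'}$ with $n'<n$ or $\Delta'<\Delta$. (A difference involving $\infty$ has numerator $1$.) Any $\p^k$ that divides the numerator and gives the portrait $(n,\Delta)$ is doubly primitive.

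Call $n\ge0$ \emph{admissible} if $x_n\ne\infty$ and, when $n\ge1$, the map $\phi$ is not totally ramified at $x_{n-1}$. At most three values of $n$ are inadmissible.

\begin{conjecture}
For all but finitely many pairs $(n,\Delta)$ with $n$ admissible and $\Delta\ge4$, the difference $x_{n+\Delta}-x_n$ has a doubly primitive prime factor.
\end{conjecture}

The conjecture originates with Ingram and Silverman \cite{IS}. Faber and Granville \cite{FG} found that certain maps must be excluded when $\Delta\le3$, and Ghioca, Nguyen and Tucker \cite{GNT1} added the condition on ramification. The latter authors proved the analogue over function fields \cite{GNT1}. They also obtained a version over number fields by assuming Vojta's conjecture for $\PP^1\times\PP^1$ \cite{GNT2}.

The unconditional results over number fields that we know of keep one of the two parameters bounded. Theorem~2 of \cite{FG} proves the conjecture over $\Q$ for $\Delta$ less than any fixed constant. The case $n=0$ is known for various polynomials with a critical point at $x_0$; see \cite{Rice,DH,Kr}. Our first theorem lets both parameters grow.

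\begin{theorem}
There is a constant $C$ such that $x_{n+\Delta}-x_n$ has a doubly primitive prime factor in each of the following cases:
\begin{enumerate}
\item[(i)] $\Delta\ge4$ and $n\ge C\Delta^2d^\Delta$;
\item[(ii)] $n$ is admissible, $\Delta$ is prime and $\Delta\ge C(n+1)d^n$.
\end{enumerate}
In {\rm(i)} the constant may be taken independent of $x_0$.
\end{theorem}

Thus the fixed bound on $\Delta$ in \cite[Theorem 2]{FG} can be replaced by $(1-\epsilon)\log n/\log d$.

We have not been able to prove the whole conjecture. It would attach a different prime to each pair $(n,\Delta)$. Our main theorem attaches a prime power instead, with boundedly many repetitions of each prime, and it needs no relation between $n$ and $\Delta$.

Let $\log^*N$ be the number of times one must take logarithms to bring $N$ below $1$. Call the sequence \emph{regular at} a place $v$ of $K$ if one of the following holds:
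\begin{itemize}
\item $v$ is finite and $\phi$ has good reduction at $v$;
\item $v$ is finite, $\phi$ is a polynomial, and its coefficients and $x_0$ are $v$-integral;
\item the sequence converges $v$-adically to an attracting cycle.
\end{itemize}

\begin{theorem}
There is a set $\mathcal E$ of pairs, containing $O(\log^*N)$ pairs with $n+\Delta\le N$, with the following property. Let $n\ge0$ and $\Delta\ge1$ with $(n,\Delta)\notin\mathcal E$, and assume $\Delta\ne2$ if $\phi$ is conjugate to $1/t^2$. Then the sequence has portrait $(n,\Delta)$ modulo some prime power $\p^k$. These prime powers can be chosen so that
\begin{enumerate}
\item[(i)] no prime $\p$ is used for more than $2d-1$ pairs; and
\item[(ii)] $\p^k$ is a doubly primitive factor of $x_{n+\Delta}-x_n$ if $\Delta\ge4$ and $x_n\ne\infty$.
\end{enumerate}
The set $\mathcal E$ is finite if the sequence is regular at every place, and in particular if $\phi\in\Z[t]$ and $x_0\in\Z$.
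\end{theorem}

Under a hypothesis on the critical points we can take $k=1$ for prime periods.

\begin{theorem}
Suppose that each critical point of $\phi$ is preperiodic or lies in the forward or backward orbit of $x_0$. Then $\mathcal E$ can be chosen so that $x_{n+\Delta}-x_n$ has a doubly primitive prime factor for every $(n,\Delta)\notin\mathcal E$ with $n$ admissible and $\Delta\ge5$ prime.
\end{theorem}

This applies to every infinite orbit of a post-critically finite map. It also applies to the orbit of $0$ under $t^d+c$ when that orbit is infinite, with $\mathcal E$ finite if $c\in\Z$.

The conjecture predicts at least about $N^2/2$ primes modulo which the orbit has at most $N$ points. Theorem~2 gives this for every map, up to a constant factor.

\begin{corollary}
There are at least $N^2/(4d-2)-O(N)$ primes modulo which the orbit of $x_0$ has at most $N$ points. Hence there are infinitely many primes $\p$ modulo which it has $\ll(\Nm\p/\log\Nm\p)^{1/2}$ points.
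\end{corollary}

So the square-root orbit length expected in Pollard's rho method \cite{Po} is attained infinitely often. For lower bounds on orbit lengths, see \cite{SilVar}.

The orbit of $0$ under $t^2+1$ illustrates the proof of Theorem~2. For large $\Delta$, the integer $x_{n+\Delta}-x_n$ is far larger than the product of $x_{n-1+\Delta}-x_{n-1}$ and all the $x_{n+D}-x_n$ with $D$ a proper divisor of $\Delta$. Hence some prime divides it to a higher power than it divides any of these. One prime can gain in this way infinitely often: $7$ does so at $(3,1),(3,6),(3,42),(3,294),\dots$. However, after the first two pairs it gains only one factor of $7$ each time. We show that the gains of any prime are equally predictable outside at most $2d-1$ pairs, and that the predictable gains are too small to account for the size of $x_{n+\Delta}-x_n$.

For a general map there is a second difficulty: $x_{n+\Delta}$ might be extremely close to $x_n$ at an archimedean place or at a place of bad reduction. We handle this with a gap principle, which is the source of the term $\log^*N$.

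Section 2 fixes notation. In \S3 and \S4 we prove Theorem~1. This is a quantitative form of the method of Faber and Granville, who pointed out that their argument can be made effective; the added point is that one multiplier controls the discriminant and most of the excluded primes. We examine a single good prime in \S5 and the remaining places in \S6. Theorems~2 and~3 are proved in \S7, where we also isolate what is missing from a proof of the conjecture. The Corollary is deduced in \S8.

\section{Notation}

We write $\phi^{(k)}$ for the $k$th iterate of $\phi$. For the standard facts in this section, see \cite[Chapters 1--3]{SilBook}.

For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. Put $\omega_v=[L_v:\Q_v]/[L:\Q]$, and let $\C_v$ be the completed algebraic closure of $L_v$. The chordal metric on $\PP^1(\C_v)$ is
$$\rho_v\big([X:Y],[X':Y']\big)=\frac{|XY'-X'Y|_v}{\|(X,Y)\|_v\,\|(X',Y')\|_v},$$
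with the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. Put $\delta_v=-\log\rho_v\ge0$, and let $h$ be the absolute logarithmic height. For distinct $x,y\in\PP^1(L)$ the product formula gives
\begin{equation}\label{prod}
\sum_v\omega_v\delta_v(x,y)=h(x)+h(y)+O(1),
\end{equation}
with an absolute implied constant. In particular,
\begin{equation}\label{cong}
\sum_{\mathfrak P:\ x\equiv y\ (\mathfrak P)}\log\Nm\mathfrak P\ll[L:\Q]\,\big(1+h(x)+h(y)\big).
\end{equation}

Fix a finite set $S$ of places of $K$ containing the archimedean places, the primes of bad reduction, the primes ramified over $\Q$, and those of residue characteristic at most $\max(d,3)$. We write $p$ for the rational prime below $\p$. For $\p\notin S$, the congruence $x\equiv y\pmod{\p^k}$ means $\rho_\p(x,y)\le p^{-k}$, and $\phi$ preserves such congruences. Implied constants may depend on $K$, $\phi$ and $S$. From the proof of Theorem~1(ii) onwards they may also depend on $x_0$.

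The canonical height satisfies $\hat h=h+O(1)$ and $\hat h\circ\phi=d\hat h$. With $H=\hat h(x_0)$ we therefore have
$$h(x_n)=Hd^n+O(1),$$
and $H\gg1$ independently of $x_0$, by Northcott's theorem. Preperiodic points have bounded height. So, by the chain rule, the multiplier of any fixed point of $\phi^{(k)}$ has height $O(k)$.

A \emph{coordinate at} $y$ is a fractional linear transformation $z$, defined over $K_v(y)$, that preserves $\rho_v$ and sends $y$ to $0$. At a prime of good reduction, choose coordinates at $y$ and at a point congruent to $\phi(y)$. Then $\phi$ is given on the residue disc $|z|_v<1$ by a power series with integral coefficients, and one of the coefficients of $z,\dots,z^d$ is a unit.

Finally, put $\phi^\#_v(y)=\lim_{x\to y}\rho_v(\phi(x),\phi(y))/\rho_v(x,y)$ and $c_v(y)=-\log\phi_v^\#(y)$. If $\phi=[F:G]$ and $J=(F_XG_Y-F_YG_X)/d$, then
$$\phi_v^\#([X:Y])=\frac{|J(X,Y)|_v\,\|(X,Y)\|_v^2}{\|(F(X,Y),G(X,Y))\|_v^2}.$$
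Hence $c_v(y)=\sum_\gamma\delta_v(y,\gamma)+O(1)$, where $\gamma$ runs over the $2d-2$ critical points counted with multiplicity, and the error vanishes for almost all $v$. If $y\in\PP^1(K)$ is not critical, \eqref{prod} now gives
\begin{equation}\label{der}
\sum_{\p\notin S}\omega_\p c_\p(y)\ll1+h(y).
\end{equation}
Every term of this sum is nonnegative.

\section{Unit equations and congruences to a given point}

We use the following bound \cite[Theorem 1]{GY}, in a slightly weakened form of its statement in \cite[Theorem A]{Gy}.

\begin{GY}
Let $L$ be a number field of degree $\ell$, and let $T$ be a set of $s$ places of $L$ that includes the archimedean ones and at least one prime. Let $P$ be the largest norm of a prime in $T$, and let $R_T$ be the $T$-regulator. If $u$ and $1-u$ are $T$-units, then
$$h(u)\le2(16\ell s)^{2(s+3)}P\,R_T\log(3+R_T).$$
\end{GY}

One has $R_T\le|\disc L|^{1/2}(\log(3|\disc L|))^{\ell-1}\prod_{\mathfrak P\in T}\log\Nm\mathfrak P$; see \cite[Chapter 1]{EG}. So if $\ell+\log|\disc L|+\sum_{\mathfrak P\in T}\log\Nm\mathfrak P\ll W$, then $s\ll W$ and
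\begin{equation}\label{unit}
\log(2+h(u))\ll W\log(2W).
\end{equation}
To estimate discriminants we use the following standard observation.

\begin{lemma}
Let $L=E(\theta)$ be an extension of number fields with different $\mathfrak D$. For each finite place $v$ of $\overline\Q$,
$$-\log|\mathfrak D|_v\le\sum_{\theta'}\delta_v(\theta,\theta'),$$
where $\theta'$ runs over the other conjugates of $\theta$ over $E$. If $[L:E]$ is bounded, then $\log|\disc L|\ll\log|\disc E|+[E:\Q](1+h(\theta))$.
\end{lemma}

\begin{proof}
Replacing $\theta$ by $1/\theta$ if necessary, we may assume $|\theta|_v\le1$. The minimal polynomial $f$ of $\theta$ over $E_v$ then has integral roots, and the local different divides $f'(\theta)$. This gives the first claim. The second follows by summing over $v$ with \eqref{prod}, since $|\disc L|=|\disc E|^{[L:E]}\,\Nm\mathfrak D$.
\end{proof}

\begin{proposition}
Let $\alpha\in\PP^1(\overline K)$ be a point that is not periodic, and put $E=K(\alpha)$. Let $T$ be a finite set of primes of $E$ containing those above $S$, and set
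$$W=[E:\Q](1+h(\alpha))+\log|\disc E|+\sum_{\mathfrak P\in T}\log\Nm\mathfrak P.$$
If there is no prime $\mathfrak P\notin T$ with $x_j\equiv\alpha\pmod{\mathfrak P}$, then $j\ll W\log(2W)$.
\end{proposition}

\begin{proof}
We may assume $j\ge4$. As $\alpha$ is not periodic, it has three distinct preimages $\theta_1,\theta_2,\theta_3$ under $\phi^{(4)}$ \cite[Proposition 3.44]{SilBook}. They have height $O(1+h(\alpha))$ and generate a field $L$ of degree at most $d^{12}$ over $E$. Three applications of Lemma~1 give $\log|\disc L|\ll W$.

Let $T'$ consist of the archimedean places of $L$, the primes above $T$, and the primes at which two of the $\theta_i$ are congruent. By \eqref{cong}, $\sum_{\mathfrak P\in T'}\log\Nm\mathfrak P\ll W$. The four points $x_{j-4},\theta_1,\theta_2,\theta_3$ are pairwise incongruent at every prime outside $T'$. Thus their cross-ratio $u$ is a $T'$-unit, and so is $1-u$. Since
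$$Hd^{j-4}\le h(x_{j-4})+O(1)\le h(u)+O(1+h(\alpha)),$$
the result follows from \eqref{unit}.
\end{proof}

\section{Doubly primitive factors, Part I}

As in \cite{FG}, we take for $\alpha$ a point that lands on a cycle after one step. The next lemma is a variant of \cite[Lemma 5]{FG}.

\begin{lemma}
Let $\Delta\ge1$, with $\Delta\ne2$ if $\phi$ is conjugate to $1/t^2$. There is a non-periodic point $\alpha$ such that $\beta=\phi(\alpha)$ either has exact period $\Delta$, or is a fixed point whose multiplier is a primitive $\Delta$th root of unity. If $\Delta\ge4$, we can take the first alternative, with $\beta\ne\infty$.
\end{lemma}

\begin{proof}
A periodic point has a non-periodic preimage unless $\phi$ is totally ramified at its predecessor in the cycle, and $\phi$ is totally ramified at no more than two points. For $\Delta\ge4$ there is a cycle of exact length $\Delta$, by a theorem of I.~N.~Baker \cite{Ba}, and this settles that case.

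For $\Delta=1$, the fixed points cannot all be totally ramified, since they would then be simple and there would be $d+1\ge3$ of them.

Let $\Delta=2$ or $3$. A fixed point whose multiplier has order $\Delta$ is unramified, so it can be taken as $\beta$. If there is none, each fixed point of $\phi$ has the same multiplicity as a fixed point of $\phi^{(\Delta)}$. The points of exact period $\Delta$ then have total multiplicity $d^\Delta-d$. If all of them are totally ramified, they are simple, so $d^\Delta-d\le2$ and $d=\Delta=2$. Moving the cycle to $\{0,\infty\}$ shows that $\phi$ is conjugate to $1/t^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1(i)]
First fix $\Delta\ge4$, and take $\alpha$ and $\beta$ from Lemma~2. Let $T$ contain the primes above $S$ and those at which two distinct points among $\infty,\alpha,\phi(\alpha),\dots$ are congruent. For $n$ large, Proposition~1 supplies $\mathfrak P\notin T$ with $x_{n-1}\equiv\alpha\pmod{\mathfrak P}$. The sequence has portrait $(n,\Delta)$ modulo the prime $\p$ below $\mathfrak P$. Since $x_n\equiv\beta\not\equiv\infty$, this prime divides the numerator of $x_{n+\Delta}-x_n$.

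We may therefore assume that $\Delta$ is large. By Fatou's theorem only finitely many cycles are not repelling \cite[\S13]{Mi}, so the multiplier $\lambda$ of $\phi^{(\Delta)}$ at $\beta$ is not $1$.

Let $v$ be a finite place of $\overline K$ not above $S$. In a coordinate at $\beta$, the series $(\phi^{(\Delta)}(z)-z)/z$ has integral coefficients and constant term $\lambda-1$. It vanishes at each other fixed point $\beta'$ of $\phi^{(\Delta)}$ in the residue disc of $\beta$. Dividing out these zeros keeps the coefficients integral, so
\begin{equation}\label{sep}
\sum_{\beta'\ne\beta,\ \phi^{(\Delta)}(\beta')=\beta'}\delta_v(\beta,\beta')\le-\log|\lambda-1|_v.
\end{equation}

Now $[K(\beta):\Q]\ll d^\Delta$ and $h(\lambda-1)\ll\Delta$. By Lemma~1 and \eqref{sep}, the part of the different of $K(\beta)/K$ prime to $S$ has logarithmic norm $O(\Delta d^\Delta)$. At a prime $\mathfrak P$ with ramification index $\nu$, the exponent of the different is at most $\nu-1+\operatorname{ord}_{\mathfrak P}(\nu)$ \cite[Chapter III, \S6]{Se}. As $\nu\le d^\Delta+1$, the primes above $S$ also contribute $O(\Delta d^\Delta)$. Since $[K(\alpha):K(\beta)]\le d$ and $h(\alpha)\ll1$, Lemma~1 yields
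$$\log|\disc K(\alpha)|\ll\Delta d^\Delta.$$

This time let $T$ consist of the primes of $K(\alpha)$ above $S$, together with those at which
$$\lambda\equiv1,\qquad\alpha\equiv\phi^{(\Delta-1)}(\beta),\qquad\text{or}\qquad\beta\equiv\infty.$$
By \eqref{cong} we have $W\ll\Delta d^\Delta$ in Proposition~1. Modulo any prime outside $T$, the point $\beta$ has exact period $\Delta$ by \eqref{sep}, and $\alpha$ is not periodic. So any $\mathfrak P\notin T$ with $x_{n-1}\equiv\alpha$ gives a doubly primitive prime factor as before. Such a prime exists unless $n\ll\Delta^2d^\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem 1(ii)]
Choose $\alpha\in\phi^{-1}(x_n)$, with $\alpha\ne x_{n-1}$ if $n\ge1$. This is possible because $n$ is admissible. Let $T$ consist of the primes of $K(\alpha)$ above $S$ and those at which $x_n\equiv x_{n+1}$, or $x_n\equiv\infty$, or (if $n\ge1$) $\alpha\equiv x_{n-1}$. By Lemma~1 and \eqref{cong}, $W\ll d^n$.

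Unless $\Delta\ll(n+1)d^n$, there is then a prime $\mathfrak P\notin T$ with $x_{n+\Delta-1}\equiv\alpha$. Modulo $\mathfrak P$ we have $x_{n+\Delta}\equiv x_n\not\equiv x_{n+1}$, so the exact period is the prime $\Delta$. If $n\ge1$ then $x_{n-1+\Delta}\not\equiv x_{n-1}$, so $x_{n-1}$ is not periodic. Since also $x_n\not\equiv\infty$, the prime below $\mathfrak P$ is a doubly primitive factor.
\end{proof}

\section{The powers of a single prime}

For any place $v$ of $K$, define $a_v(n,\Delta)=\delta_v(x_{n+\Delta},x_n)$, with $a_v(-1,\Delta)=0$. Let $b_v(n,\Delta)$ be the largest of $a_v(n-1,\Delta)$ and the $a_v(n,D)$ with $D$ a proper divisor of $\Delta$. The \emph{gain} at $v$ is
$$g_v(n,\Delta)=a_v(n,\Delta)-b_v(n,\Delta).$$
For $\p\notin S$, the sequence has portrait $(n,\Delta)$ modulo $\p^k$ if and only if
\begin{equation}\label{port}
b_\p(n,\Delta)<k\log p\le a_\p(n,\Delta).
\end{equation}
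Such a $k$ exists exactly when the gain is positive.

Fix $\p\notin S$, and drop it from the subscripts. Let $(m,e)$ be the portrait modulo $\p$, so that $a(n,\Delta)>0$ if and only if $n\ge m$ and $e\mid\Delta$. Let $\bar\lambda$ be the multiplier of the reduced cycle.

The first lemma is the calculation behind the description of $p$-adic periods due to Morton and Silverman, Pezda, and Zieve; see \cite[\S2.6]{SilBook}.

\begin{lemma}
Suppose that $\bar\lambda\ne0$, and let $r$ be its multiplicative order.
\begin{enumerate}
\item[(a)] We have $a(n,\Delta)=a(m,\Delta)$ for all $n\ge m$.
\item[(b)] If $r\nmid j$ then $a(m,ej)=a(m,e)$. If $r>1$ then $a(m,er)>a(m,e)$.
\item[(c)] If $r\mid j$ then $a(m,ej)=a(m,er)-\log|j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each residue disc of the cycle, the linear coefficient of $\phi$ is a unit. So $\phi$ is an isometry there, which proves (a).

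In a coordinate at $x_m$, write $\phi^{(e)}$ as $f(z)=f_0+f_1z+\cdots$, where $0<|f_0|<1$ and $f_1$ reduces to $\bar\lambda$. Put
$$U(w)=f(f_0w)/f_0=1+f_1w+f_0f_2w^2+f_0^2f_3w^3+\cdots.$$
Then $a(m,ej)=a(m,e)-\log|U^{(j)}(0)|$, and $U^{(j)}(0)$ reduces to $1+\bar\lambda+\dots+\bar\lambda^{j-1}$. This proves (b).

Suppose that $r=1$. Then $U^{(j)}(0)$ is a unit if $p\nmid j$. Since $p$ is a uniformizer, $U(w)\equiv1+w+p(Aw+Bw^2)\pmod{p^2}$ for some integral $A$ and $B$. As $p\ge5$, we get
$$U^{(p)}(0)\equiv p+p\sum_{i=0}^{p-1}(Ai+Bi^2)\equiv p\pmod{p^2}.$$
For general $r$, these two facts apply with any $\phi^{(erp^i)}$ in place of $\phi^{(e)}$, because its reduced multiplier is $1$. Since $p\nmid r$, this gives (c).
\end{proof}

When $\bar\lambda=0$, the exponent of $\p$ increases each time the reduced orbit passes a critical point. (Compare \cite[\S4]{CSTZ}, where critical points govern the intersections of the preimages of the diagonal.) The next lemma says that each critical point causes at most one irregular increase.

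\begin{lemma}
Suppose that $\bar\lambda=0$.
\begin{enumerate}
\item[(a)] We have $a(n,ej)=a(n,e)$ for all $n\ge m$ and $j\ge1$.
\item[(b)] For all but at most $2d-2$ values of $n>m$,
\begin{equation}\label{reg}
a(n,e)=a(n-1,e)+c(x_{n-1}).
\end{equation}
\item[(c)] If $n>m$ and \eqref{reg} fails, then $x_{n-1}$ is congruent to a critical point $\gamma\in\PP^1(\C_\p)$ such that neither of $\gamma$ and $x_{n-1}$ is the image of the other under any $\phi^{(k)}$ with $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge m$, the map $\phi^{(e)}$ is a contraction on the $K_\p$-points of the residue disc of $x_n$. Let $\xi_n$ be its fixed point there, so that $\phi(\xi_n)=\xi_{n+1}$ and $\xi_{n+e}=\xi_n$. The map $\phi^{(e)}$ moves every other $\C_\p$-point of the disc strictly closer to $\xi_n$. Hence $a(n,ej)=\delta(x_n,\xi_n)$ for all $j\ge1$, which proves (a). Moreover, this quantity strictly increases when $n$ is replaced by $n+e$.

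Let $n>m$. In coordinates at $\xi_{n-1}$ and $\xi_n$, write $\phi$ as $\sum_{i\ge1}f_iz^i$, and let $y\ne0$ be the coordinate of $x_{n-1}$. Then
$$a(n,e)-a(n-1,e)=-\log\Big|\sum f_iy^{i-1}\Big|,\qquad c(x_{n-1})=-\log\Big|\sum if_iy^{i-1}\Big|.$$
Some $f_\mu$ with $\mu\le d<p$ is a unit. In both sums, every term with $i>\mu$ is smaller than the $\mu$th. For $i\le\mu$, corresponding terms have the same absolute value. Thus \eqref{reg} holds if the second sum has a unique largest term.

Otherwise, by the theory of Newton polygons, $\sum if_iz^{i-1}$ has a zero of absolute value $|y|$. This zero is a critical point $\gamma$ with
$$\delta(\gamma,\xi_{n-1})=\delta(x_{n-1},\xi_{n-1})>0.$$
The residue disc of $\gamma$ determines $n$ modulo $e$, and this equation then determines $n$. There are at most $2d-2$ critical points, so (b) follows. If $\phi^{(k)}$ took one of $\gamma$ and $x_{n-1}$ to the other, then $e$ would divide $k$, and their distances to $\xi_{n-1}$ would differ. This proves (c).
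\end{proof}

We say that $\p$ \emph{serves} the pair $(n,\Delta)$ in each of the following three situations.
\begin{enumerate}
\item[(A)] $(n,\Delta)=(m,e)$.
\item[(B)] $\bar\lambda$ is nonzero of order $r>1$, and $(n,\Delta)=(m,er)$.
\item[(C)] $\bar\lambda=0$, $\Delta=e$, $n>m$, and \eqref{reg} fails.
\end{enumerate}
A prime serves at most $2d-1$ pairs. The gain is positive in situations (A) and (B).

\begin{lemma}
If $\p\notin S$ does not serve $(n,\Delta)$, then
$$g_\p(n,\Delta)\le-\log|\Delta|_\p+c_\p(x_{n-1}),$$
where the last term is omitted if $n=0$ or $x_{n-1}$ is critical.
\end{lemma}

\begin{proof}
Suppose that the gain is positive, so that $n\ge m$ and $\Delta=ej$. If $\bar\lambda\ne0$, then Lemma~3 shows that $n=m$ and that $j$ is a proper multiple of $r$. The gain is then at most $-\log|j|$. If $\bar\lambda=0$, then Lemma~4(a) shows that $j=1$. As $\p$ does not serve the pair, $n>m$ and \eqref{reg} holds. In particular $x_{n-1}$ is not critical, and the gain is at most $c(x_{n-1})$.
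\end{proof}

\section{Close returns}

We turn to the places in $S$. When $n$ is fixed, they are controlled by the following consequence of Roth's theorem \cite[Theorem E]{SilDuke}; see also \cite{HS}.

\begin{Sil}
If $y\in\PP^1(K)$ is not a totally ramified fixed point of $\phi^{(2)}$, then $\delta_v(x_j,y)=o(d^j)$ as $j\to\infty$, for each place $v$ of $K$.
\end{Sil}

Put $\eta=H/(2d\,\#S)$. We call $(n,\Delta)$ a \emph{close return} at $v\in S$ if $g_v(n,\Delta)\ge\eta d^{n+\Delta}$.

\begin{proposition}
Let $v\in S$, and let $\Delta_0$ be sufficiently large. The number of close returns at $v$ with $\Delta\ge\Delta_0$ and $n+\Delta\le N$ is $O(\log^*N)$. There are none with $\Delta\ge\Delta_0$ if the sequence is regular at $v$.
\end{proposition}

\begin{proof}
We drop $v$ from the subscripts. By Silverman's Theorem with $y=x_n$, each $n$ occurs in only finitely many close returns. So by enlarging $\Delta_0$ we may assume that both $n$ and $\Delta$ exceed any given constant.

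Suppose that $x_n$ is close enough to an attracting periodic point $\xi$ whose period $q$ is a proper divisor of $\Delta$. There is a $\kappa<1$ such that $\rho(x_{n+jq},\xi)\le\kappa\rho(x_n,\xi)$ for all $j\ge1$. Both $\rho(x_{n+\Delta},x_n)$ and $\rho(x_{n+q},x_n)$ then lie between $(1-\kappa)\rho(x_n,\xi)$ and $2\rho(x_n,\xi)$. Hence
\begin{equation}\label{attr}
g(n,\Delta)\le\log\frac2{1-\kappa}.
\end{equation}

This proves the last assertion when the sequence converges to an attracting cycle of length $q$, since $a(n,\Delta)$ is then bounded for large $n$ if $q\nmid\Delta$. In the other two regular cases, $\phi$ is given by integral power series on the residue discs of the $x_n$. That is all we used in Lemmas~3(a) and~4(a), so the gain vanishes unless $n=m$ or $\Delta=e$.

In general it suffices to show that, for large $X$, at most two of the close returns under consideration satisfy
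$$X\le n+\Delta\le Y,\qquad\text{where }Y=d^{X/3}.$$
Note that $Y^2=o(d^X)$. The map $\phi$ has a Lipschitz constant $\Lambda\ge2$ on $\PP^1(\C_v)$. So the triangle inequality gives
\begin{equation}\label{shadow}
\delta(x_i,x_j)\ge a(n,\Delta)-O(Y^2)\quad\text{if } n\le i,j\le3Y^2\text{ and }i\equiv j\ (\mathrm{mod}\ \Delta).
\end{equation}
Let $(n,\Delta)$ and $(n',\Delta')$ be close returns in this range, labelled so that $A=a(n,\Delta)\le a(n',\Delta')$. Note that $A\ge\eta d^{n+\Delta}$.

\smallskip
\emph{Step 1: we have $n\le n'$ and $\Delta\mid\Delta'$.}
Write $x\sim y$ for $\delta(x,y)\ge A-O(Y^2)$. Put $u=\min(n,n')$ and $D=\gcd(\Delta,\Delta')$, and write $D=s\Delta-s'\Delta'$ with $1\le s\le\Delta'$ and $s'\ge0$.

Apply \eqref{shadow} to a pair whose first entry is $u$. This gives an $i\in[Y,2Y]$ with $x_u\sim x_i$ and $x_{u+D}\sim x_{i+D}$. Applying it to both pairs gives
$$x_i\sim x_{i+s\Delta}=x_{i+D+s'\Delta'}\sim x_{i+D}.$$
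Hence $a(u,D)\ge A-O(Y^2)$. If $u<n$ or $D<\Delta$, then \eqref{shadow} for the pair $(u,D)$ shows that $b(n,\Delta)\ge A-O(Y^2)$. This is impossible for a close return.

\smallskip
\emph{Step 2: we have $n=n'$.}
Suppose that $n'>n$, and put $y=x_{n'-1}$. By \eqref{shadow}, both $a(n'-1,\Delta)$ and $a(n'-1,\Delta')$ are at least $\frac12\eta d^{n+\Delta}$. Taylor's formula gives, uniformly in $x$ and $y$,
$$\rho(\phi(x),\phi(y))/\rho(x,y)=\phi^\#(y)+O(\rho(x,y)).$$
Take $x=x_{n'-1+\Delta'}$. The left side is then at most $\exp(-\eta d^{n'+\Delta'})$, and so $c(y)\gg d^{n+\Delta}$.

Therefore some critical point $\gamma$ has $\delta(y,\gamma)\gg d^{n+\Delta}$. Since
$$\rho(\phi^{(\Delta)}(\gamma),\gamma)\le(\Lambda^\Delta+1)\rho(y,\gamma)+\rho(\phi^{(\Delta)}(y),y),$$
we obtain $\delta(\phi^{(\Delta)}(\gamma),\gamma)\gg d^{n+\Delta}$. But by \eqref{prod} this quantity is $O(d^\Delta)$ unless $\phi^{(\Delta)}(\gamma)=\gamma$. As $n$ is large, $\gamma$ must be periodic, with period $q$ dividing $\Delta$.

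There are finitely many critical points and $\Delta$ is large, so $q$ is a proper divisor of $\Delta'$. Now $x_{n'}$ is very close to the attracting periodic point $\phi(\gamma)$. Thus \eqref{attr} bounds $g(n',\Delta')$ by a constant, a contradiction.

\smallskip
\emph{Step 3: there cannot be three close returns in the range.}
By Steps 1 and 2, they would have the form $(n,\Delta)$, $(n,r\Delta)$, $(n,rs\Delta)$ with $r,s\ge2$. Put $\epsilon=\exp(-\frac12\eta d^X)$, and call a quantity \emph{negligible} if its absolute value is at most $\epsilon\exp(O(Y^2))$.

Fix a coordinate at $x_n$. For each multiple $k\le Y$ of $\Delta$, let $\psi_k$ be $\phi^{(k)}$ in this coordinate, and put $y_k=\psi_k(0)\ne0$ and $\lambda_k=\psi_k'(0)$. By \eqref{shadow}, $|y_k|\le\epsilon$. Hence $\psi_k$ is analytic and bounded by $1$ on the disc of radius $R=\frac14\Lambda^{-Y}$. Cauchy's estimates give $|\lambda_k|\le R^{-1}$ and, for $(j+1)k\le Y$,
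$$y_{(j+1)k}=y_k+y_{jk}\big(\lambda_k+O(R^{-2}\epsilon)\big),\qquad\lambda_{(j+1)k}=\lambda_{jk}\big(\lambda_k+O(R^{-2}\epsilon)\big).$$
By induction on $j\le Y/k$, both of the quantities
\begin{equation}\label{lin}
y_{jk}/y_k-(1+\lambda_k+\dots+\lambda_k^{j-1})\qquad\text{and}\qquad\lambda_{jk}-\lambda_k^j
\end{equation}
are negligible.

As $(n,r\Delta)$ is a close return, $y_{r\Delta}/y_\Delta$ is negligible. By \eqref{lin}, so are $1+\lambda_\Delta+\dots+\lambda_\Delta^{r-1}$, then $\lambda_\Delta^r-1$, and then $\lambda_{r\Delta}-1$. Taking $k=r\Delta$ in \eqref{lin}, we find that $y_{rs\Delta}/y_{r\Delta}-s$ is negligible. Since $(n,rs\Delta)$ is also a close return, $s$ itself is negligible. This contradicts $|s|\ge1/Y$.
\end{proof}

\section{Doubly primitive factors, Part II}

\begin{proof}[Proof of Theorem 2]
Let $\Delta_0$ be large, and first fix $\Delta<\Delta_0$. If $\Delta\ge4$, the proof of Theorem~1(i) gives, for all large $n$, a doubly primitive prime factor of type (A).

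If $\Delta\le3$, we apply the first paragraph of that proof to the point $\alpha$ of Lemma~2. In the first alternative of the lemma, we obtain a prime of type (A). In the second, we obtain a prime with portrait $(n,1)$ at which $\bar\lambda$ has order $\Delta$, since $p>3$. This prime is of type (B). In each case the prime serves $(n,\Delta)$ and has positive gain.

Let $\mathcal E$ consist of the finitely many pairs with $\Delta<\Delta_0$ for which $n$ is too small for these arguments, together with the close returns at places of $S$ that have $\Delta\ge\Delta_0$. Proposition~2 gives the assertions about the size of $\mathcal E$. If $\phi\in\Z[t]$ and $x_0\in\Z$, then the $x_n$ are distinct integers and tend to the attracting fixed point $\infty$, so the sequence is regular everywhere.

Now let $(n,\Delta)\notin\mathcal E$ with $\Delta\ge\Delta_0$. We bound the maximum that defines $b_v$ by a sum and apply \eqref{prod} to each term. This gives
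$$\sum_v\omega_vg_v(n,\Delta)\ge(d-1)Hd^{n+\Delta-1}-O(d^{n+\Delta/2}).$$
The places in $S$ contribute at most $\frac12Hd^{n+\Delta-1}$, by the choice of $\eta$. The primes outside $S$ that do not serve $(n,\Delta)$ contribute at most $\log\Delta+O(d^n)$, by Lemma~5 and \eqref{der}. Therefore
\begin{equation}\label{main}
\sum_{\p\text{ serves }(n,\Delta)}\omega_\p g_\p(n,\Delta)\ge\big(d-\tfrac32\big)Hd^{n+\Delta-1}-O(d^{n+\Delta/2}).
\end{equation}
The right side is positive, so some prime serving $(n,\Delta)$ has positive gain. By \eqref{port}, a power of it gives the required portrait. We have used a prime only for pairs that it serves, so (i) holds.

For (ii), suppose that $x_n\ne\infty$. Since $\sum_\p\omega_\p\delta_\p(x_n,\infty)\ll d^n$, the inequality \eqref{main} lets us choose the serving prime so that
\begin{equation}\label{num}
g_\p(n,\Delta)>2\delta_\p(x_n,\infty).
\end{equation}
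Then $\delta_\p(x_{n+\Delta},\infty)=\delta_\p(x_n,\infty)$, by the ultrametric inequality. So $k=\operatorname{ord}_\p(x_{n+\Delta}-x_n)$ satisfies $k\log p=a_\p(n,\Delta)-2\delta_\p(x_n,\infty)$. This $k$ satisfies \eqref{port}, and hence $\p^k$ is a doubly primitive factor.
\end{proof}

To prove the conjecture, one would have to show that primes of types (B) and (C) cannot make up the whole of \eqref{main}. We can rule out all but two special kinds of prime.

Suppose that $\p$ serves $(n,\Delta)$ with type (B), so that $\Delta=er$. Since $\bar\lambda\ne1$, Hensel's lemma gives a fixed point $\xi\in\PP^1(K_\p)$ of $\phi^{(e)}$ congruent to $x_n$. Let $\lambda$ be its multiplier, so that $\p$ divides $\lambda^r-1$.

\begin{proposition}
Let $\Delta_0$ be sufficiently large, and let $(n,\Delta)\notin\mathcal E$ with $n$ admissible and $\Delta\ge\Delta_0$. If $x_{n+\Delta}-x_n$ has no doubly primitive prime factor, then one of the following holds.
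\begin{enumerate}
\item[(1)] The pair is served by a prime $\p$ of type {\rm(B)} for which $\p^r$ divides $\lambda^r-1$.
\item[(2)] The pair is served by a prime of type {\rm(C)}, and $x_{n-1}$ is not critical.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that neither holds. Let $\p$ be of type (B), and write $\phi^{(e)}$ as $\lambda z+\cdots$ in a coordinate at $\xi$. For $2\le i\le r$, the number $\lambda^i-\lambda$ is a unit. So, as in the classical construction of the normal form, we can remove the terms $z^2,\dots,z^r$ in turn by substitutions $z\mapsto z+u_iz^i$ with $u_i$ integral. These substitutions are isometries of the residue disc. After making them,
$$\phi^{(er)}(z)-z=z\big(\lambda^r-1+z^rV(z)\big),$$
where $V$ has integral coefficients. At $x_n$ we have $|z|_\p^r\le p^{-r}<|\lambda^r-1|_\p$ and $a_\p(n,e)=-\log|z|_\p$. Hence
$$g_\p(n,\Delta)\le-\log|\lambda^r-1|_\p.$$

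For each factorization $\Delta=er$ with $r>1$, let $B_e\in K^\times$ be the product of $\lambda^r-1$ over those fixed points of $\phi^{(e)}$ whose multiplier has $\lambda^r\ne1$. Each factor is integral outside $S$, and $h(B_e)\ll\Delta d^e$. So the primes of type (B) contribute at most $\sum_eh(B_e)\ll\Delta d^{\Delta/2}$ to \eqref{main}.

By assumption, primes of type (C) occur only if $x_{n-1}$ is critical, which happens for finitely many $n$. The ramification index $\mu$ at $x_{n-1}$ is then at most $d-1$, because $n$ is admissible. For all but finitely many $\p$, the map $\phi$ is $z^\mu$ times a unit power series in coordinates at $x_{n-1}$ and $x_n$. The remaining primes serve no pair with $\Delta$ large. Thus each prime of type (C) has $a_\p(n,\Delta)=\mu a_\p(n-1,\Delta)$. By \eqref{prod}, these primes contribute at most $(d-2)Hd^{n+\Delta-1}+O(d^n)$.

The primes of type (A) therefore contribute at least $\frac14Hd^{n+\Delta-1}$ to \eqref{main}. One of them satisfies \eqref{num}, and so divides the numerator of $x_{n+\Delta}-x_n$. It is a doubly primitive prime factor.
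\end{proof}

\begin{proof}[Proof of Theorem 3]
The pairs with $\Delta<\Delta_0$ are covered by Theorem~1(i). So it suffices to exclude both alternatives of Proposition~3 when $\Delta$ is a large prime.

In (1) we must have $e=1$ and $r=\Delta$. Thus $\lambda$ is one of the finitely many fixed point multipliers of $\phi$. It is not a root of unity, since its reduction has the large order $\Delta$. As $\lambda^\Delta-1$ is nonzero, of bounded degree and of height $O(\Delta)$, we get
$$\Delta\log p\le-\log|\lambda^\Delta-1|_\p\ll\Delta.$$
So $p$ is bounded. This is impossible for large $\Delta$, because $\Delta$ divides $\Nm\p-1$.

In (2), take the critical point $\gamma$ of Lemma~4(c). It differs from $x_{n-1}$, and neither point is an iterate of the other. Hence $\gamma$ lies in neither the forward nor the backward orbit of $x_0$, and it must be preperiodic. But its reduction has exact period $\Delta$, so its orbit has at least $\Delta$ points. This too is impossible for large $\Delta$.
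\end{proof}

\begin{remark}
For a sequence that is regular everywhere, Proposition~3 shows that the whole conjecture holds if only finitely many primes ever satisfy (1) or (2). These are conditions of Wieferich type, and we do not know how to exclude them in general.
\end{remark}

\begin{remark}
The set $\mathcal E$ would always be finite if one knew that $\delta_v(x_{n+\Delta},x_n)=o(d^{n+\Delta})$ as $n$ and $\Delta$ grow together. The proof of Silverman's Theorem does not give this, because it would apply Roth's theorem to preimages of $x_n$, and these lie in fields that vary with $n$.
\end{remark}

\section{The number of primes with a short orbit}

\begin{proof}[Proof of the Corollary]
Theorem~2 applies to $\frac12N^2-O(N)$ of the pairs with $n+\Delta\le N$. If the portrait modulo $\p^k$ is $(n,\Delta)$, then the orbit has at most $n+\Delta$ points modulo $\p$. Each prime is used at most $2d-1$ times, and the first assertion follows.

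There are $O(Q/\log Q)$ primes of $K$ with norm at most $Q$. So if $\p$ has the largest norm among the primes just found, then $N^2\ll\Nm\p/\log\Nm\p$. Letting $N\to\infty$ gives the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} I. N. Baker, \emph{Fixpoints of polynomials and rational functions}, J. London Math. Soc. 39 (1964), 615--622.

\bibitem{CSTZ} P. Corvaja, V. Sookdeo, T. J. Tucker and U. Zannier, \emph{Integral points in two-parameter orbits}, J. Reine Angew. Math. 706 (2015), 19--33.

\bibitem{DH} K. Doerksen and A. Haensch, \emph{Primitive prime divisors in zero orbits of polynomials}, Integers 12 (2012); arXiv:1009.3971.

\bibitem{EG} J.-H. Evertse and K. Gy\H ory, \emph{Unit equations in Diophantine number theory}, Cambridge University Press, 2015.

\bibitem{FG} X. Faber and A. Granville, \emph{Prime factors of dynamical sequences}, J. Reine Angew. Math. 661 (2011), 189--214.

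\bibitem{GNT1} D. Ghioca, K. Nguyen and T. J. Tucker, \emph{Portraits of preperiodic points for rational maps}, Math. Proc. Cambridge Philos. Soc. 159 (2015), 165--186.

\bibitem{GNT2} D. Ghioca, K. D. Nguyen and T. J. Tucker, \emph{Squarefree doubly primitive divisors in dynamical sequences}, Math. Proc. Cambridge Philos. Soc. 164 (2018), 551--572.

\bibitem{Gy} K. Gy\H ory, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations II}, Publ. Math. Debrecen 94 (2019); arXiv:1901.11289.

\bibitem{GY} K. Gy\H ory and K. Yu, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations}, Acta Arith. 123 (2006), 9--41.

\bibitem{HS} L.-C. Hsia and J. H. Silverman, \emph{A quantitative estimate for quasi-integral points in orbits}, Pacific J. Math. 249 (2011), 321--342.

\bibitem{IS} P. Ingram and J. H. Silverman, \emph{Primitive divisors in arithmetic dynamics}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 289--302.

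\bibitem{Kr} H. Krieger, \emph{Primitive prime divisors in the critical orbit of $z^d+c$}, Int. Math. Res. Not. (2013), 5498--5525.

\bibitem{Mi} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Po} J. M. Pollard, \emph{A Monte Carlo method for factorization}, BIT 15 (1975), 331--334.

\bibitem{Rice} B. Rice, \emph{Primitive prime divisors in polynomial arithmetic dynamics}, Integers 7 (2007), A26.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{SilDuke} J. H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. 71 (1993), 793--829.

\bibitem{SilBook} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Springer, 2007.

\bibitem{SilVar} J. H. Silverman, \emph{Variation of periods modulo $p$ in arithmetic dynamics}, New York J. Math. 14 (2008), 601--616.

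\end{thebibliography}

\end{document}
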